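\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the Absolutely Continuous Spectrum of the Surface Maryland Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete Schr\"odinger operator on
$\ZZ^d=\ZZ^{d_1}\times\ZZ^{d_2}$ with the potential
$g\delta(x_1)\tan\pi(\alpha\cdot x_2+\omega)$, where $\alpha$ is rationally
independent. Bentosela, Briet and Pastur proved that its spectrum in $(-d,d)$
is purely absolutely continuous. We give a short proof of this theorem which
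uses no Green function, either of the operator or of the Laplacian. Two
elementary inequalities show that a vector of the singular subspace vanishes
first for an open set of momenta parallel to the surface, and then for all of
them. In a separate section we derive from the same inequalities the
completeness of the wave operators and the expansion in volume waves.
\end{abstract}

\section{Introduction}

A potential carried by a subspace of the lattice may let a wave escape into the
bulk, or may hold it near the subspace. For a potential that does not decay
along the subspace, it is in general hard to exclude the second possibility at
the energies of the bulk waves. The surface Maryland model is an example where
this can be done for every strength of the potential.

\medskip\noindent
Let $d_1,d_2\ge1$ and $d=d_1+d_2$, and write the points of $\ZZ^d$ as
$\x=(x_1,x_2)$ with $x_j\in\ZZ^{d_j}$. The model is the operator $H=H_0+V$ in
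$l^2(\ZZ^d)$, where
\begin{equation}\label{ham}
(H_0\psi)(\x)=-\frac12\sum_{|\y-\x|=1}\psi(\y),\qquad
(V\psi)(\x)=\delta(x_1)v(x_2)\psi(\x),
\end{equation}
\begin{equation}\label{pot}
v(x_2)=g\tan\pi(\alpha\cdot x_2+\omega),\qquad
g>0,\quad \alpha\in\R^{d_2},\quad \omega\in[0,1).
\end{equation}
We take $\omega$ such that all values of $v$ are finite (for the other phases
see Remark 2 of Section 3). Then $H$ is self-adjoint on
$D(H)=\{\psi:V\psi\in l^2(\ZZ^d)\}$. Throughout, $\alpha$ is rationally
independent, that is,\footnote{The definition in \cite[Section 3]{BBP} is worded
without reduction modulo $1$. The proof there uses the uniform distribution of
the multiples of $\alpha$ in the torus, which is equivalent to (\ref{ind}). The
theorem is quoted with hypothesis (\ref{ind}) in \cite{Liu}.}
\begin{equation}\label{ind}
\alpha\cdot n\notin\ZZ\quad\text{for all } n\in\ZZ^{d_2}\setminus\{0\}.
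\end{equation}

\medskip\noindent
Khoruzhenko and Pastur \cite{KP} found that for Diophantine $\alpha$ the
spectrum outside $\sigma(H_0)=[-d,d]$ is pure point. For the half-space version
of the model, Jak\v si\'c and Molchanov proved that the spectrum inside
$\sigma(H_0)$ is purely absolutely continuous \cite{JM1} and that the wave
operators are complete there \cite{JM2}. Bentosela, Briet and Pastur
\cite[Theorem 3.1]{BBP} proved pure absolute continuity on $(-d,d)$ for the
operator (\ref{ham})--(\ref{pot}) with arbitrary $d_1,d_2$, and went on to
construct its generalized eigenfunctions. Later work on the model and its
variants includes \cite{BBP2,Pa,Liu}.

\medskip\noindent
All proofs of absolute continuity known to us go through the Green function.
In \cite{BBP} the resolvent of $H$ is expanded in a series whose terms contain
products of Cayley transforms of the free Green function. The series is then
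continued to the real axis. This requires the boundary values of the free
Green function, bounds at its singular energies, which are obtained from Bessel
asymptotics, and the uniform distribution of the multiples of $\alpha$.

\medskip\noindent
In this paper we prove the same theorem without these steps. From the Laplacian
we need only that its density of states exists and is bounded below inside the
band. From $\alpha$ we need only that its multiples are dense in the torus.
Section 2 contains two inequalities, and Section 3 deduces the theorem from
them. Together with Lemma \ref{dos}, which takes three lines, this is the whole
proof. Section 4 is a supplement, in which the two inequalities are used to
recover the completeness of the wave operators and the eigenfunction expansion
of \cite{BBP}. Facts about the Laplacian are collected in Section 5.

\medskip\noindent
Several ingredients are borrowed. The Cayley transform of the tangent is a shift
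in momentum space; this underlies the whole theory of the Maryland model
\cite{FP,Si,KP}. That the shift brings every momentum to one at which waves can
leave the surface is also the mechanism of \cite{JM1,BBP}. Bounding an operator
on spectral subspaces by the length of the spectral interval is Kato's idea of
smoothness \cite{Ka}, and Lemma \ref{flux} is in the spirit of Putnam's
commutator inequality \cite{Pu}. Smoothness estimates for general surface
potentials were developed by Jak\v si\'c and Last \cite{JL}. What we add is the
way of combining these ideas directly on the singular subspace.

\section{Generalities}

Let $\TT=\R/\ZZ$. For $p\in\TT^{d_1}$ and $k\in\TT^{d_2}$ we set
\[
\hat\psi(p,k)=\sum_{\x\in\ZZ^d}e^{-2\pi i(p\cdot x_1+k\cdot x_2)}\psi(\x).
\]
With $E_\nu(q)=-\sum_{j=1}^\nu\cos2\pi q_j$ and $e=E_{d_2}$, the operator $H_0$
becomes multiplication by $E_d(p,k)=E_{d_1}(p)+e(k)$. We write $\EE$ and $\EE_0$
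for the spectral measures of $H$ and $H_0$, and $\rho$ for the density of the
image of $dp$ under $E_{d_1}$ (see Lemma \ref{dos}). Relations between functions
on tori hold almost everywhere.

\medskip\noindent
To each $\psi\in D(H)$ we attach three functions in $L^2(\TT^{d_2})$. They are
the Fourier transform $u$ of $\psi(0,\cdot)$, the Fourier transform $w$ of
$v\psi(0,\cdot)$, and
\[
f=w-igu .
\]
Since $v$ is real, $\|f\|^2=\|w\|^2+g^2\|u\|^2$. We have
$u(k)=\int\hat\psi(p,k)\,dp$ and $\widehat{V\psi}(p,k)=w(k)$. Hence, if
$\phi=(H-z)\psi$, then
\begin{equation}\label{eq}
(E_d(p,k)-z)\,\hat\psi(p,k)+w(k)=\hat\phi(p,k).
\end{equation}
The form of the potential enters only through the identity
$v+ig=-\sigma e^{-2\pi i\alpha\cdot x_2}(v-ig)$, where
$\sigma=e^{-2\pi i\omega}$. It gives
\begin{equation}\label{shift}
w(k)+igu(k)=-\sigma f(k+\alpha).
\end{equation}

\medskip\noindent
The first lemma says that for an approximate eigenvector, $f$ is controlled by
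its values on any open set.

\begin{lemma}\label{flux}
For every nonempty open set $K\subset\TT^{d_2}$ there is an integer $N$ such
that for all $E\in\R$ and $\psi\in D(H)$
\begin{equation}\label{A}
\|f\|^2\le N\Big(\int_K|f|^2dk+4g\,\|\psi\|\,\|(H-E)\psi\|\Big).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Put $\phi=(H-E)\psi$ and
$r(k)=\int|\hat\phi\,\hat\psi|\,dp$, so that $\int r\,dk\le\|\phi\|\|\psi\|$.
Multiply (\ref{eq}), with $z=E$, by $\overline{\hat\psi}$, integrate in $p$ and
take imaginary parts. This gives $|\im (w\bar u)|\le r$. By (\ref{shift}),
\[
|f(k)|^2-|f(k+\alpha)|^2=|w-igu|^2-|w+igu|^2=-4g\im (w\bar u)\le 4g\,r(k).
\]
By (\ref{ind}) and Kronecker's theorem, the open sets $K-n\alpha$, $n\ge0$,
cover the torus. By compactness, those with $0\le n<N$ already cover it, for
some $N$. Add up the last inequality along $k,k+\alpha,\dots$ until this
sequence enters $K$. We get
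\[
|f(k)|^2\le\sum_{n=0}^{N-1}\big(\mathbf 1_K|f|^2+4g\,r\big)(k+n\alpha),
\]
and integration in $k$ yields (\ref{A}). \qed

\medskip\noindent
The second lemma provides an open set on which $w$ is small.

\begin{lemma}\label{open}
For every $E_0\in(-d,d)$ there are an open interval $I$ with
$E_0\in I\subset(-d,d)$, a nonempty open set $K\subset\TT^{d_2}$ and $c>0$ such
that for all open intervals $\Delta\subset I$ and all $\psi\in\Ran\EE(\Delta)$
\begin{equation}\label{B}
\int_K|w|^2dk\le c^{-1}|\Delta|\,\|\psi\|^2 .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} The range of $e$ is $[-d_2,d_2]$, so there is $k_0$
such that $E_0-e(k_0)$ lies in $(-d_1,d_1)\setminus\ZZ$. Choose $I\ni E_0$ and
$K\ni k_0$ so small that $I-e(K)$ lies in a compact interval
$J\subset(-d_1,d_1)\setminus\ZZ$. (Avoiding the integers matters only in
Section 4.) By Lemma \ref{dos}, $\rho\ge c>0$ on $J$.

Let $E$ be the midpoint of $\Delta$. Writing $V=(H-E)-(H_0-E)$, we see that
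$\|\EE_0(\Delta)V\psi\|\le|\Delta|\,\|\psi\|$. On the other hand,
$\widehat{V\psi}=w$ does not depend on $p$, and therefore
\[
\|\EE_0(\Delta)V\psi\|^2=\int_{\TT^{d_2}} dk\,|w(k)|^2\int_{\Delta-e(k)}\rho(\lambda)\,d\lambda
\ge c|\Delta|\int_K|w|^2dk .
\]
The two bounds give (\ref{B}). \qed

\section{Absolute Continuity in the Quasiperiodic Case}

\begin{theorem}[{\cite[Theorem 3.1]{BBP}}]\label{main}
Let $H$ be given by (\ref{ham})--(\ref{pot}), with $\alpha$ rationally
independent. Then the spectrum of $H$ in $(-d,d)$ is purely absolutely
continuous.
\end{theorem}

\noindent\textit{Proof.} Take $I$ and $K$ from Lemma \ref{open}. Let
$Z\subset I$ be a Borel set of Lebesgue measure zero, and put $M=\Ran\EE(Z)$.
Countably many intervals $I$ cover $(-d,d)$, so it suffices to show that
$M=\{0\}$. The operators $H$ and $V=H-H_0$ are bounded on $M$, and hence so are
the maps $\psi\mapsto w$ and $\psi\mapsto f$. We use the following observation
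twice.
\begin{itemize}
\item[$(*)$] Let $T$ be a bounded linear map on $M$ such that
$\|T\psi\|^2\le C|\Delta|\,\|\psi\|^2$ for all open intervals $\Delta\subset I$
and all $\psi\in\EE(\Delta)M$. Then $T=0$.
\end{itemize}
Indeed, cover $Z$ by disjoint open intervals $\Delta_j\subset I$ of total length
at most $\varepsilon$. For $\psi\in M$ the Schwarz inequality gives
\[
\|T\psi\|\le\sum_j(C|\Delta_j|)^{1/2}\|\EE(\Delta_j)\psi\|
\le(C\varepsilon)^{1/2}\|\psi\|,
\]
and $\varepsilon>0$ is arbitrary.

\medskip\noindent
By (\ref{B}) and $(*)$, we have $w=0$ on $K$ for every $\psi\in M$. This means
that $QV=0$ on $M$, where $Q$ multiplies $\hat\psi$ by $\mathbf 1_K(k)$. Since
$Q$ commutes with $H_0$, it follows that $QH=H_0Q$ on $M$. Thus $Q$ intertwines
the bounded self-adjoint operators $H|_M$ and $H_0$, and so it intertwines
their spectral projections. As $H_0$ is absolutely continuous,
\begin{equation}\label{int}
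Q\psi=Q\EE(Z)\psi=\EE_0(Z)Q\psi=0,\qquad\psi\in M.
\end{equation}
In particular $u=0$ on $K$. Hence $f=0$ on $K$ for every $\psi\in M$.

\medskip\noindent
Now (\ref{A}), with $E$ the midpoint of $\Delta$, gives
$\|f\|^2\le2gN|\Delta|\,\|\psi\|^2$ for $\psi\in\EE(\Delta)M$. By $(*)$, $f=0$
on the whole torus for every $\psi\in M$. Therefore $V=0$ on $M$, and
(\ref{int}) holds with the identity operator in place of $Q$. So $M=\{0\}$. \qed

\medskip\noindent
\textit{Remarks.} 1). Lemma \ref{open} and relation (\ref{int}) hold for every
real surface potential, and they are the only place where we use that
$Z\subset(-d,d)$. Lemma \ref{flux} holds at every energy, and it is the only
place where we use the tangent.

\smallskip\noindent
2). If the tangent has a pole, it does so at exactly one site, by (\ref{ind}).
It is then natural to impose the Dirichlet condition at this site. The proof is
unchanged if $V\psi$ is defined as $H\psi-H_0\psi$. Indeed, at that site
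$\psi=0$ and $-\sigma e^{-2\pi i\alpha\cdot x_2}=1$, so (\ref{shift}) still
holds.

\smallskip\noindent
3). The proof also covers the half-space model of \cite{JM1}. One replaces the
Fourier transform in $x_1$ by the spectral representation of the half-line
Laplacian with respect to the boundary site, for which
$\rho(\lambda)=2\pi^{-1}\sqrt{1-\lambda^2}$.

\section{Wave Operators and Generalized Eigenfunctions}

We turn to the scattering theory of the model. The eigenfunctions are written
in terms of the free transverse Green function
\begin{equation}\label{G0}
G_0(x_1;\zeta)=\int_{\TT^{d_1}}\frac{e^{2\pi ip\cdot x_1}\,dp}{E_{d_1}(p)-\zeta},
\qquad \gamma(\zeta)=G_0(0;\zeta),\qquad\im\zeta>0,
\end{equation}
so from now on we use it, together with Lemma \ref{green}. For
$\lambda\in\R\setminus\ZZ$ put
\[
s(\lambda)=\frac1{g\gamma(\lambda+i0)+i},\qquad
b(\lambda)=\frac{g\gamma(\lambda+i0)-i}{g\gamma(\lambda+i0)+i}.
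\]
Let $I$, $K$, $J$ and $N$ be as in the proofs of Section 2. Since
$\im\gamma\ge0$, we have $|s|\le1$ and $|b|\le1$. On $J$ the function
$\gamma(\lambda+i0)$ is continuous and has positive imaginary part, so
$\theta=\max_J|b|<1$. We write $P$ for the projection onto the sequences
supported in $\{x_1=0\}$.

\begin{lemma}\label{smooth}
There is a constant $C$ such that $\|f\|^2\le C|\Delta|\,\|\psi\|^2$ for all
open intervals $\Delta\subset I$ and all $\psi\in\Ran\EE(\Delta)$.
\end{lemma}

\noindent\textit{Proof.} Let $E$ be the midpoint of $\Delta$, and put
$\varepsilon=|\Delta|$, $z=E+i\varepsilon$ and $\zeta=z-e(k)$. Then
$\phi=(H-z)\psi$ satisfies $\|\phi\|\le2\varepsilon\|\psi\|$. Divide (\ref{eq})
by $E_d-z$ and integrate in $p$. By the Schwarz inequality,
\[
|u(k)+\gamma(\zeta)w(k)|^2\le\varepsilon^{-1}\im\gamma(\zeta)\int|\hat\phi(p,k)|^2dp .
\]
For $k\in K$ we have $\operatorname{Re}\zeta\in J$, so $\gamma(\zeta)$ is
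uniformly bounded. With (\ref{B}) this gives
$\int_K|u|^2dk\le\mathrm{const}\cdot\varepsilon\|\psi\|^2$. It remains to apply
(\ref{A}). \qed

\medskip\noindent
We shall use the following theorem of Kato (\cite{Ka}; see also
\cite[Theorem XIII.25]{RS}). If $A$ is bounded and
$\|A\EE(\Delta)\|^2\le C|\Delta|$ for all open intervals $\Delta$, then
$\int_\R\|Ae^{-itH}\psi\|^2dt<\infty$ for every $\psi$.

\begin{theorem}[{\cite[Theorem 3.2]{BBP}}]\label{wave}
The strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and
$\Ran\Omega_\pm=\Ran\EE((-d,d))$. In particular $[-d,d]\subset\sigma(H)$.
\end{theorem}

\noindent\textit{Proof.} Existence follows by Cook's method, as in \cite{JL}.
Let $\hat\varphi(p,k)=\varphi_1(p)\varphi_2(k)$, where $\varphi_1$ is smooth and
vanishes near the critical points of $E_{d_1}$. Such vectors span a dense
subspace. Integration by parts in $p$ shows that the part of
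$e^{-itH_0}\varphi$ in $\{|x_1|\le1\}$ has norm $O(t^{-2})$. Hence
$Pe^{-itH_0}\varphi\to0$, and the derivative
\[
\frac{d}{dt}\,e^{itH}(1-P)e^{-itH_0}\varphi=ie^{itH}[P,H_0]e^{-itH_0}\varphi
\]
is integrable. So the limits exist.

\medskip\noindent
Complex conjugation interchanges $\Omega_+$ and $\Omega_-$, so we consider only
$\Omega_-$. It is an isometry intertwining $H_0$ and $H$, so its range reduces
$H$ and lies in $\Ran\EE((-d,d))$. Let $\psi\in\Ran\EE(I)$ and
$\varphi=\Omega_-^*\psi$. We have to show that $\varphi=0$ implies $\psi=0$.
With the next theorem in mind, we assume only that $\hat\varphi$ is bounded and
vanishes outside one of the sets
\[
\Lambda_R=\{(p,k):E_d(p,k)\in I,\ \rho(E_{d_1}(p))\le R\}.
\]
Then the image of $\hat\varphi(p,k)\,dp$ under $p\mapsto E_d(p,k)$ has a bounded
density $U_0(E,k)$. The function $u$ attached to $e^{-itH_0}\varphi$ is
$\int_Ie^{-itE}U_0(E,k)\,dE$.

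Let $u_t,w_t$ be attached to $\psi_t=e^{-itH}\psi$. By Lemma \ref{smooth},
Kato's theorem applies to $A=(V-igP)\EE(I)$. By Plancherel's theorem there are
therefore $U,W\in L^2(I\times\TT^{d_2})$ with
\[
u_t(k)=\int_Ie^{-itE}U(E,k)\,dE,\qquad w_t(k)=\int_Ie^{-itE}W(E,k)\,dE .
\]
The vector $Y(\tau)=e^{-i\tau H_0}\psi_{t-\tau}$ tends weakly to
$e^{-itH_0}\varphi$ as $\tau\to+\infty$, and
$Y'(\tau)=ie^{-i\tau H_0}V\psi_{t-\tau}$. Let $\varepsilon\downarrow0$ in the
identity
\[
\psi_t-\varepsilon\int_0^\infty e^{-\varepsilon\tau}Y(\tau)\,d\tau
=-\int_0^\infty e^{-\varepsilon\tau}Y'(\tau)\,d\tau .
\]
We obtain
\begin{multline}\label{rep}
\psi_t(\x)-(e^{-itH_0}\varphi)(\x)\\
=-\lim_{\varepsilon\downarrow0}\iint e^{2\pi ik\cdot x_2-itE}\,
G_0(x_1;E-e(k)+i\varepsilon)\,W(E,k)\,dE\,dk ,
\end{multline}
where the integral is bounded by $2\|\psi\|$. For $x_1=0$ the convergence
therefore holds for tempered distributions in $(t,x_2)$, and we may pass to
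Fourier transforms. The function $\gamma(E-e(k)+i\varepsilon)$ converges
locally uniformly on the open set $\{E-e(k)\notin\ZZ\}$, which has full measure.
This gives the Lippmann--Schwinger equation
\begin{equation}\label{LS}
U=U_0-\gamma(E-e(k)+i0)\,W\quad\text{almost everywhere.}
\end{equation}
Put $F=W-igU$ and $F^+(E,k)=F(E,k+\alpha)$. By (\ref{shift}),
$W+igU=-\sigma F^+$. Eliminating $U$ by means of (\ref{LS}), we find
\begin{equation}\label{rec}
F=\sigma bF^++2gsU_0,\qquad W=s\,(gU_0-i\sigma F^+),
\end{equation}
where $b$ and $s$ are evaluated at $E-e(k)$. Among any $N$ consecutive points
$k+n\alpha$, one lies in $K$. Hence the $N$th power of the map
$F\mapsto\sigma bF^+$ has norm at most $\theta<1$, both in $L^2$ and in
$L^\infty$. If $\varphi=0$, then $U_0=0$, so $F=W=0$, and (\ref{rep}) gives
$\psi=0$. \qed

\medskip\noindent
Iteration of (\ref{rec}) produces the volume waves of \cite{BBP}. For
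$(p,k)\in\TT^d$ let $\lambda_n=E_d(p,k)-e(k-n\alpha)$ and
\[
a_0=gs(\lambda_0),\qquad
a_n=-2ig\sigma^ns(\lambda_0)s(\lambda_n)\prod_{l=1}^{n-1}b(\lambda_l),\quad n\ge1 .
\]
Define
\begin{equation}\label{Psi}
\Psi_-(\x;p,k)=e^{2\pi i(p\cdot x_1+k\cdot x_2)}
-\sum_{n=0}^\infty a_n\,G_0(x_1;\lambda_n+i0)\,e^{2\pi i(k-n\alpha)\cdot x_2},
\end{equation}
and $\Psi_+(\x;p,k)=\overline{\Psi_-(\x;-p,-k)}$.

\begin{theorem}[{cf. \cite[Theorems 3.3, 3.4]{BBP}}]\label{eig}
The functions $\Psi_\pm$ have the following properties.
\begin{itemize}
\item[(i)] For almost every $(p,k)$ the series (\ref{Psi}) converges uniformly
in $\x$, and $\Psi_\pm$ are bounded solutions of $H\Psi=E_d(p,k)\Psi$.
\item[(ii)] $(\Omega_\pm\varphi)(\x)=\iint\Psi_\pm(\x;p,k)\hat\varphi(p,k)\,dp\,dk$
for all $\varphi\in l^2(\ZZ^d)$. In particular, each of the two families is
orthonormal.
\item[(iii)] For every $\psi\in l^2(\ZZ^d)$ the series
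$\tilde\psi_\pm=\sum_\x\overline{\Psi_\pm(\x;\cdot)}\,\psi(\x)$ converges in
$L^2(\TT^d)$, and for every Borel set $\Delta\subset(-d,d)$
\[
\|\EE(\Delta)\psi\|^2=\iint_{E_d(p,k)\in\Delta}|\tilde\psi_\pm|^2\,dp\,dk .
\]
\end{itemize}
\end{theorem}

\noindent\textit{Proof.} Again it is enough to consider $\Psi_-$. On $\Lambda_R$
we have $|a_n|\le\mathrm{const}\cdot\theta^{n/N}$. Let $\mu$ be the majorant
from Lemma \ref{green}. By the definition of $\Lambda_R$,
\[
\iint_{\Lambda_R}\mu(\lambda_n)\,dp\,dk\le R\int_{-2d}^{2d}\mu(\lambda)\,d\lambda .
\]
So $\sum_n|a_n|\mu(\lambda_n)$ is integrable over $\Lambda_R$. As $I$ and $R$
vary, countably many sets $\Lambda_R$ cover almost all of $\TT^d$. This proves
the convergence and the boundedness in (i).

Let $\hat\varphi$ be bounded and vanish outside $\Lambda_R$, and let
$\psi=\Omega_-\varphi$. By (\ref{rec}), $W$ is the bounded function given by the
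uniformly convergent series
\[
W(E,k)=g(sU_0)(E,k)-2ig\,s(E,k)\sum_{n\ge1}\sigma^n
\Big(\prod_{l=1}^{n-1}b(E,k+l\alpha)\Big)(sU_0)(E,k+n\alpha).
\]
Here $s(E,k)$ and $b(E,k)$ stand for $s(E-e(k))$ and $b(E-e(k))$. By Lemma
\ref{green} and dominated convergence, we may put $\varepsilon=0$ in
(\ref{rep}) and integrate term by term. Take $t=0$, replace $k$ by $k-n\alpha$
in the $n$th term, and recall the definition of $U_0$. The result is (ii) for
these $\varphi$.

Consequently $\overline{\Psi_-(\x;\cdot)}$ is the Fourier transform of
$\Omega_-^*\delta_\x$. This gives (ii) for all $\varphi$, and shows that
$\tilde\psi_-$ is the Fourier transform of $\Omega_-^*\psi$. Thus (iii) follows
from Theorem \ref{wave}. The equation in (i) is the relation
$\Omega_-^*H\delta_\x=H_0\Omega_-^*\delta_\x$. \qed

\medskip\noindent
\textit{Remark.} Theorem \ref{eig} defines the eigenfunctions for almost every
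momentum, which is all that the expansion requires. Theorem 3.3 of \cite{BBP}
also contains assertions for individual momenta, namely continuity and
uniqueness in a class of Fourier transforms of measures. We do not reprove
these, and we do not treat the periodic case of \cite[Section 4]{BBP}.

\section{Auxiliary Facts}

The proof of Theorem \ref{main} uses only the first of the following two
standard lemmas.

\begin{lemma}\label{dos}
The image of the Lebesgue measure of $\TT^\nu$ under $E_\nu$ has a density
$\rho_\nu$, which is bounded below by a positive constant on each compact subset
of $(-\nu,\nu)$. In particular $H_0$ is absolutely continuous.
\end{lemma}

\noindent\textit{Proof.} On $(-1,1)$ we have
$\rho_1(\lambda)=\pi^{-1}(1-\lambda^2)^{-1/2}\ge\pi^{-1}$. Hence
$\rho_\nu=\rho_1^{*\nu}\ge\pi^{-\nu}\mathbf 1_{(-1,1)}^{*\nu}$, and the last
function is continuous and positive on $(-\nu,\nu)$. \qed

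\begin{lemma}\label{green}
The function $G_0(x_1;\cdot)$ of (\ref{G0}) extends continuously from the upper
half-plane to $\R\setminus\ZZ$, and $\im\gamma(\lambda+i0)=\pi\rho(\lambda)$
there. Moreover, there is a locally integrable function $\mu$ on $\R$ such that
$|G_0(x_1;\lambda+i\varepsilon)|\le\mu(\lambda)$ for all $x_1$ and all
$\varepsilon>0$.
\end{lemma}

\noindent\textit{Proof.} The critical values of $E_{d_1}$ are integers. Away
from them, the image of $e^{2\pi ip\cdot x_1}dp$ under $E_{d_1}$ has a smooth
density. Since $G_0(x_1;\cdot)$ is the Cauchy transform of this image, the
first assertion follows from the Plemelj formulas.

For $d_1=1$ and $\zeta=\lambda+i\varepsilon$, the residue theorem gives
$|G_0(x_1;\zeta)|\le|\zeta^2-1|^{-1/2}\le|\lambda^2-1|^{-1/2}$. For $d_1>1$,
integrate in (\ref{G0}) over one coordinate first and apply this bound. We may
then take
\[
\mu(\lambda)=\int_{\TT^{d_1-1}}\big|(\lambda-E_{d_1-1}(q))^2-1\big|^{-1/2}dq ,
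\]
which is locally integrable by Fubini's theorem. \qed

\end{document}
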